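\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Unavoidable Parallel Minors of Graphs of Arbitrary Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chun, Ding, Oporowski, and Vertigan found the unavoidable parallel minors of large $c$-connected graphs for $c\le 4$. For every $c\ge2$, we give an explicit, finite, irredundant list of the unavoidable parallel minors of connected graphs with a large $c$-connected set of vertices. In particular, large internally $5$-connected graphs have fourteen unavoidable families, all internally $5$-connected. We also prove that large $c$-connected graphs admit a finite unavoidable list consisting of the complete graphs and periodic families of $c$-connected graphs if and only if $c\le5$.
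\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

This paper determines the parallel minors that are forced by connectivity $c$, for every $c\geq 2$. Graphs are finite and simple. A graph $M$ is a {\it parallel minor} of $G$, written $M\preceq_\| G$, if there is a map from $V(G)$ onto $V(M)$ with connected fibers such that distinct vertices of $M$ are adjacent exactly when an edge joins their fibers. We will often use the fact that every minor of a connected graph is a spanning subgraph of a parallel minor.

A graph is {\it internally $c$-connected} if it is $(c-1)$-connected and deleting $c-1$ vertices leaves either a connected graph or two components, one of them a single vertex. A {\it separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A-B$ and $B-A$. Its {\it order} is $|A\cap B|$. A set $U\subseteq V(G)$ is {\it $c$-connected} if $\min(|U\cap A|,|U\cap B|)\le|A\cap B|$ for every separation $(A,B)$ of order less than $c$.

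We write $\vee$ for the join of graphs, and put $K'_{c,k}=K_c\vee\overline{K_k}$. The path $P_k$ has $k$ vertices. The zigzag ladder $Z_k$ and the M\"obius zigzag ladder $M_k$ are the squares of the cycles $x_1\dots x_{2k}$ and $x_1\dots x_{2k+1}$. A {\it family} is a sequence of graphs. One family {\it contains} another if every member of the second is a parallel minor of a member of the first.

Our starting point is the main result of Chun, Ding, Oporowski, and Vertigan~\cite{cdov}, which builds on work of Oporowski, Oxley, and Thomas~\cite{oot}.

\begin{theorem}
\label{old}
For every $k>4$, each sufficiently large internally $4$-connected graph has one of $K_k$, $K'_{4,k}$, $K_3\vee P_k$, $K_2\vee C_k$, $\overline{K_2}\vee C_k$, $Z_k$, and $M_k$ as a parallel minor.
\end{theorem}

Parallel minors have since been studied in regular matroids~\cite{co} and, for every connectivity, in infinite graphs~\cite{cd}. For finite graphs of higher connectivity, the results we know of concern ordinary minors. Shantanam~\cite{sh} found thirty unavoidable families of $5$-connected minors of large $5$-connected graphs, and Geelen and Joeris~\cite{gj} treated $c$-connected sets for all $c$.

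We will use the latter work. Take $n$ copies of a tree on a set $T_0$, writing $v_i$ for the $i$th copy of $v$. Add all edges $v_iv_{i+1}$ and, for some permutation $\pi$ of $T_0$, all edges $v_n\pi(v)_1$. Then add a set $Z_0$ of vertices, each joined to all copies of one element of $T_0$. If $2|T_0|+|Z_0|=c$, the result is a {\it $(c;n)$-wheel}. The next statement follows from Theorems 1.1 and 1.2 and Section~3 of~\cite{gj}.

\begin{theorem}
\label{gj}
There is a function $f_{\ref{gj}}$ such that, for $c\ge2$ and $n\ge3$, every graph with a $c$-connected set of size $f_{\ref{gj}}(c,n)$ has $K_{c,n}$ or a $(c;n)$-wheel as a minor. For $c\ge3$, a graph with no $c$-connected set of size $w$ has a tree-decomposition of adhesion less than $c$ and width less than $w$.
\end{theorem}

Our results are as follows. The graphs $R_k(\tau)$ are built from {\it templates} $\tau$, which are defined in Section~\ref{families}. There are finitely many templates of each rank.

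\begin{theorem}
\label{main}
There is a function $f_{\ref{main}}$ such that, for integers $c,k\ge2$, every connected graph with a $c$-connected set of size $f_{\ref{main}}(c,k)$ has a parallel minor isomorphic to $K_k$, to $K'_{c,k}$, or to $R_k(\tau)$ for a reduced template $\tau$ of rank $c$. In particular, this holds for every internally $c$-connected graph of order at least $2f_{\ref{main}}(c,k)$.
\end{theorem}

\begin{theorem}
\label{exact}
Each family in Theorem~\ref{main} has members with arbitrarily large $c$-connected sets. Families given by equivalent reduced templates contain each other. There are no other containments between different families in the list for $c$.
\end{theorem}

For $c=4$ the list is that of Theorem~\ref{old}. To state it for $c=5$, obtain $HZ_k$ from $Z_k$, and $HM_k$ from $M_k$, by adding a vertex $z$ adjacent to every $x_i$ with $i$ odd. Obtain $PZ_k$ from $HZ_k$ by adding a vertex $z'$ adjacent to every $x_i$ with $i$ even and then contracting $x_1x_2$. Put $HZ'_k=HZ_k+zx_2$ and $PZ'_k=PZ_k+zz'$.

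\begin{theorem}
\label{i5}
There is a function $f_{\ref{i5}}$ such that, for $k\ge10$, every internally $5$-connected graph of order at least $f_{\ref{i5}}(k)$ has a parallel minor isomorphic to one of
\begin{gather*}
K_k,\quad K'_{5,k},\quad K_4\vee P_k,\quad J\vee C_k,\quad K_1\vee Z_k,\quad K_1\vee M_k,\\
HZ_k,\quad HZ'_k,\quad HM_k,\quad PZ_k,\quad PZ'_k,
\end{gather*}
where $J$ is one of the four graphs of order three. These fourteen graphs are internally $5$-connected, and none of the families can be omitted.
\end{theorem}

The last five of these graphs are not $5$-connected. One would like a list for $c$-connected graphs whose members are themselves $c$-connected, as in~\cite{cdov}. Apart from the complete graphs, all the families above are {\it periodic}: they consist of a row of copies of one piece between two fixed end pieces (see Section~\ref{five}). Our last two results show that a list of this kind exists precisely when $c\le5$.

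\begin{theorem}
\label{5c}
For each $c\le5$ there is a finite set of periodic families of $c$-connected graphs such that, for every $k>c$, each sufficiently large $c$-connected graph has $K_k$ or the $k$th member of one of these families as a parallel minor.
\end{theorem}

\begin{theorem}
\label{6c}
There is a constant $\gamma$ with the following property. For each $c\ge6$ there are arbitrarily large $c$-connected graphs with no $K_{c+2}$ minor in which every $c$-connected minor of tree-width $w$ has at most $\gamma w^3$ vertices. Hence Theorem~\ref{5c} fails for every $c\ge6$, even for ordinary minors.
\end{theorem}

\section{Families of Graphs with Large $c$-Connected Sets}
\label{families}

A {\it template} is a quadruple $\tau=(H,S,\alpha,\beta)$ satisfying the following conditions.
\begin{enumerate}
\item $H$ is a connected graph whose vertices are partitioned into a nonempty connected set $T$ of {\it strands} and an independent set $Z$ of {\it hubs}.
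\item $S$ is a graph on $Y\cup Z$, where $Y$ is disjoint from $V(H)$.
\item $\alpha$ and $\beta$ are {\it caps}, that is, maps from $V(H)$ onto $Y\cup Z$ that fix every hub and have connected fibers. Both send each edge of $H$ to an edge or a vertex of $S$.
\end{enumerate}
The {\it rank} of $\tau$ is $c=|T|+|Z|+|Y|$. Since $|Y|\le|T|$, we have $c\le2|T|+|Z|$.

Let $H\times[0,m]$ be the Cartesian product of $H$ with the path $0,1,\dots,m$. The vertex $(x,i)$ is at {\it level} $i$. Edges within a level are {\it horizontal}, and the others are {\it vertical}. Let $w=w_1\dots w_m$ be a word over $T$ that uses each letter at least twice. We obtain $R(\tau,w)$ from $H\times[0,m]$ as follows.
\begin{enumerate}
\item Contract every edge $(x,i-1)(x,i)$ with $x\ne w_i$.
\item For every $x\in V(H)$, identify $(x,0)$ with $\alpha(x)$ and $(x,m)$ with $\beta(x)$.
\item Add the edges of $S$, and simplify.
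\end{enumerate}
We also write $(x,i)$ for the corresponding vertex of $R(\tau,w)$.

Order $T$ arbitrarily, and let $R_k(\tau)=R(\tau,w)$, where $w$ lists $T$ in order $k$ times. Explicitly, each strand $v$ gives a walk $v_0v_1\dots v_k$ with $v_0=\alpha(v)$ and $v_k=\beta(v)$. Adjacent strands $u<v$ are joined by the zigzag of edges $u_jv_j$ and $v_ju_{j+1}$. A hub $z$ adjacent to $v$ is joined to every $v_j\neq z$, and we put $z_j=z$ for all $j$. The connected sets $L_j=\{v_j:v\in T\}$ with $0<j<k$ are the {\it layers}. Deleting a letter from $w$ contracts an edge of $R(\tau,w)$, so different orders of $T$ give families that contain each other.

To select the minimal families, we play a game on $H$ with one pebble for each element of $Y\cup Z$. A {\it position} puts the pebbles on distinct vertices, where a hub $z$ may be occupied only by pebble $z$. A {\it move} changes one position to another by sliding one pebble along an edge. A {\it transversal} of a cap $\alpha$ is a position with each pebble $x$ in $\alpha^{-1}(x)$. The transversals of $\alpha$ can all be reached from one another. Two caps are {\it similar} if the transversals of one can be reached from those of the other. Two pebbles {\it meet from $\alpha$} if they occupy adjacent vertices in some position reachable from a transversal of $\alpha$. Games of this sort were used to study linkages in~\cite{fkmpw}.

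A template of rank $c$ is {\it reduced} if the following hold, where $N_H(U)$ is the set of neighbors of $U$ outside $U$.
\begin{enumerate}
\item[(R1)] $2|U|+|N_H(U)|<c$ for every nonempty connected proper subset $U$ of $T$.
\item[(R2)] Any two pebbles that meet from $\alpha$ or from $\beta$ are adjacent in $S$.
\end{enumerate}
Two reduced templates are {\it equivalent} if they differ only by renaming vertices, interchanging the two caps, and replacing caps by similar caps.

For $0<g<h<k$, there are $c$ {\it standard paths} from $L_g$ to $L_h$ in $R_k(\tau)$. They are indexed by $T\cup Z\cup Y$ and have disjoint interiors. For $v\in T$, put $\Pi_v=v_g\dots v_h$. For $z\in Z$, put $\Pi_z=v_gzv_h$ for some neighbor $v$ of $z$. For $y\in Y$, choose strands $u$ and $v$ with $\alpha(u)=\beta(v)=y$, and put $\Pi_y=u_g\dots u_1yv_{k-1}\dots v_h$.

\begin{proposition}
\label{sets}
Let $c\ge2$. If $\tau$ has rank $c$, then $R_k(\tau)$ has a $c$-connected set of size $k-1$. An internally $c$-connected graph of order $n$ has one of size at least $n/2$.
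\end{proposition}

\begin{proof}
Choose one vertex from each layer. If $(A,B)$ has order less than $c$, the standard paths show that all layers avoiding $A\cap B$ lie on the same side. The other side therefore contains at most $|A\cap B|$ chosen vertices.

For the second statement, let $U$ be the larger color class of a spanning tree. If $(A,B)$ has order less than $c$ and neither side contains the other, then it has order $c-1$, and one side has $c$ vertices and includes a vertex with all its neighbors. That side is not contained in $U$.
\end{proof}

\section{Some Parallel Minors of $R_k(\tau)$}
\label{pebbles}

In this section we show that the pebble game describes the effect of contracting near the ends of the strands. We begin with a discrete form of the mountain climbing theorem, together with its usual parity proof; see~\cite{gpy}.

\begin{lemma}
\label{climb}
Let $r\ge1$, and take finitely many walks in $H\times[0,r]$ from level $0$ to level $r$. At the start of each, place a climber who may move back and forth along it. The climbers can all be brought to the ends of their walks by a sequence of steps, in each of which either one climber crosses a horizontal edge or all climbers cross vertical edges in the same direction.
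\end{lemma}

\begin{proof}
A joint motion of several climbers can be treated as a single walk, so by induction it suffices to treat two. Horizontal stretches can be crossed whenever needed. Suppress them, leaving two sequences of levels $(f_i)$ and $(g_j)$ in which consecutive terms differ by one. Extend both by a first term $-1$ and a last term $r+1$.

Form a graph on the pairs $(i,j)$ with $f_i=g_j$, joining two pairs if they differ by one in each coordinate. The first and last pairs have degree one. Any other pair has the even degree $uu'+(2-u)(2-u')$, where $u$ and $u'$ count the higher neighbors of $f_i$ and $g_j$ in their sequences. Hence a path joins the first pair to the last, and its interior gives the motion.
\end{proof}

\begin{lemma}
\label{meet}
Let $\alpha$ and $\alpha'$ be caps and let $r\ge1$. Suppose that $H\times[0,r]$ is partitioned into connected sets $V_x$, for $x\in Y\cup Z$, such that $\{z\}\times[0,r]\subseteq V_z$ for each hub $z$, while $(v,0)\in V_{\alpha(v)}$ and $(v,r)\in V_{\alpha'(v)}$ for each strand $v$. Then $\alpha$ and $\alpha'$ are similar. If an edge joins distinct sets $V_x$ and $V_y$, then $x$ and $y$ meet from $\alpha$.
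\end{lemma}

\begin{proof}
In each $V_x$ choose a path from level $0$ to level $r$, taking the vertical one if $x$ is a hub. Apply Lemma~\ref{climb}. The climbers always occupy distinct vertices of one level. Their projections to $H$ thus form a play from a transversal of $\alpha$ to a transversal of $\alpha'$.

If an edge joins $V_x$ and $V_y$, replace the path of $x$ by a walk in $V_x\cup V_y$ that has the same start and ends where the path of $y$ ends. Apply Lemma~\ref{climb} again, and stop just before two climbers first coincide. These climbers are $x$ and $y$, and the next step is horizontal, so they occupy adjacent vertices of a level. The play so far is legal, because if $y$ is a hub then its pebble has never left it.
\end{proof}

\begin{lemma}
\label{saturate}
Let $\tau=(H,S,\alpha,\beta)$ be a template, and let $\alpha'$ and $\beta'$ be caps similar to $\alpha$ and $\beta$, respectively. Obtain $S^+$ from $S$ by joining all pairs that meet from $\alpha$ or from $\beta$. Then $\tau'=(H,S^+,\alpha',\beta')$ is a template satisfying {\rm(R2)}, and there is an integer $d$ such that $R_k(\tau')\preceq_\|R_{k+d}(\tau)$ for all $k\ge2$.
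\end{lemma}

\begin{proof}
The first assertion holds because similar caps have the same reachable positions. Choose a play $p_0,\dots,p_e$ from a transversal of $\alpha$ to a transversal of $\alpha'$ that visits every reachable position. Here $p_j(x)$ is the place of pebble $x$.

To each $x\in Y\cup Z$ assign $x$ itself, the vertices $p_{j-1}(x)_j$ and $p_j(x)_j$ for $1\le j\le e$, and all $v_{e+1}$ with $\alpha'(v)=x$. These sets are disjoint and connected. Enlarge them, keeping them so, to cover $L_1\cup\dots\cup L_{e+1}$, and contract each. This removes $e+1$ layers, replaces $\alpha$ by $\alpha'$, and adds to $S$ every pair that meets from $\alpha$. By Lemma~\ref{meet}, applied to the preimages of the sets in $H\times[0,(e+1)|T|]$, it adds no other pair. Now do the same at the other end.
\end{proof}

\section{Unavoidable Parallel Minors for Every Connectivity}
\label{existence}

We now prove Theorem~\ref{main}. The zigzags come from cutting the strands at staggered places, as was done for two strands in~\cite{cdov}.

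\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{sets}, only the first statement needs proof. There are finitely many templates of rank $c$, so by Lemma~\ref{saturate} it suffices to prove it for templates satisfying (R1). Choose $m$ large in terms of $c$ and $k$, and $n$ large in terms of $m$. Let $G$ be connected with a $c$-connected set of size $f_{\ref{gj}}(c,n)$. We may assume that $G$ has no $K_k$ minor. Passing to a parallel minor, we may also assume that $K_{c,n}$ or a $(c;n)$-wheel is a spanning subgraph of $G$.

In the first case, Ramsey's theorem gives an independent set of size $k+c$ in the large side. Contract the rest of that side into a vertex of the small side, and contract $c$ of the independent vertices into distinct vertices of the small side. This yields $K'_{c,k}$. So assume the second case, with $T_0$, $Z_0$, and $\pi$ as in the definition of the wheel.

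\smallskip
{\it Step 1: Removing long edges.}
For $a<a'$, call the union of the tree copies numbered $a,\dots,a'-1$ the block $[a,a')$. Color each quadruple $a<a'<b<b'$ in $\{1,\dots,n\}$ according to whether an edge joins $[a,a')$ and $[b,b')$. Ramsey's theorem gives a homogeneous set $a_0<\dots<a_m$. The blocks $[a_{i-1},a_i)$ are connected and $G$ has no $K_k$ minor, so no edge joins two nonconsecutive ones.

Contract the copies of each $v\in T_0$ in the $i$th block to one vertex, now called $v_i$. The tree vertices outside all blocks are covered by $|T_0|$ disjoint paths of the wheel, one leading from $v_m$ to $\pi(v)_1$ for each $v$. Contract each of these paths to a vertex. Let $O$ consist of the resulting $|T_0|$ vertices and $Z_0$, so that $|T_0\cup O|=c$.

Call the new graph $F$, and call $\{v_i:v\in T_0\}$ its $i$th layer. Layers are connected, and no edge joins nonconsecutive layers. For $g<h$, the wheel supplies internally disjoint paths $\Pi_x$, for $x\in T_0\cup O$, between layers $g$ and $h$. Here $\Pi_v=v_g\dots v_h$ for $v\in T_0$. For $x\in O$, the path $\Pi_x$ meets $O$ only in $x$ and avoids the layers strictly between $g$ and $h$.

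\smallskip
{\it Step 2: Choosing $H$.}
Let $x[i,j]$ denote the path $x_i\dots x_j$ if $x\in T_0$, and the vertex $x$ if $x\in O$. Define a graph $H(i,j)$ on $T_0\cup O$ by joining distinct $x$ and $y$, not both in $O$, when an edge of $F$ joins $x[i,j]$ and $y[i,j]$. By Ramsey's theorem, there are
\[
c<b_0<b_1<\dots<b_{2ck+2}\le m-c
\]
such that all $H(b_i,b_j)$ with $i<j$ equal one graph $H_0$. In $H_0$ the set $T_0$ is connected and $N(T_0)\supseteq Z_0$, so $2|T_0|+|N(T_0)|\ge c$.

Choose a minimal nonempty connected set $T\subseteq T_0$ with $2|T|+|N(T)|\ge c$. Put $Z=N(T)$, and let $H$ be the graph on $T\cup Z$ formed by the edges of $H_0$ with an end in $T$. Then (R1) holds, and $s=c-|T|-|Z|$ satisfies $0\le s\le|T|$.

\smallskip
{\it Step 3: Cutting the strands.}
Let $w=w_1\dots w_q$ list $T$ in order $k$ times, and put $r=2q+2$. Let $D$ be the union of the $x[b_0,b_r]$ over $x\in V(H)$. For $1\le i\le q$, cut the path $w_i[b_0,b_r]$ between layers $b_{2i}$ and $b_{2i}+1$. For $x\in V(H)$ and $0\le i\le q$, let $(x,i)$ be the resulting segment that contains $x[b_{2i+1},b_{2i+2}]$. Call a segment {\it inner} if it is not of the form $(x,0)$ or $(x,q)$.

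If $xy\in E(H)$, then an edge joins $(x,i)$ and $(y,i)$ for every $i$. Conversely, consider an edge leaving an inner segment of a strand $v$. By Steps 1 and 2, it goes either to a consecutive segment of $v$ or to a segment of some $x$ with $vx\in E(H)$. At most one strand is cut between any two consecutive layers. So in the latter case the two segments are $(v,i)$ and $(x,i)$ for a common $i$. Thus the inner segments have exactly the adjacencies prescribed by $H$ and $w$, and they have no neighbors outside $D$.

\smallskip
{\it Step 4: Closing up.}
Let $E=\{v_{b_0}:v\in T\}$ and $E'=\{v_{b_r}:v\in T\}$. We claim that there are $s$ disjoint paths from $E$ to $E'$ that meet $D$ only in their ends.

Let $X$ be a set of fewer than $s$ vertices, and choose layers $g<b_0$ and $h>b_r$ avoiding $X$. The $s$ paths $\Pi_x$ with $x\notin V(H)$ avoid $D$, and one of them avoids $X$. Since $|T|\ge s$, there are $u,v\in T$ such that $u[g,b_0]$ and $v[b_r,h]$ avoid $X$. Together with the two layers, these paths contain a suitable path avoiding $X$. The claim follows from Menger's theorem.

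Index the $s$ paths by a set $Y$. Since $H$ is connected, there is a cap $\alpha$ that sends the starting strand of path $y$ to $y$, for all $y\in Y$. Likewise there is a cap $\beta$ for the finishing strands. For $x\in Y\cup Z$, take path $x$ if $x\in Y$, and add all segments $(u,0)$ with $\alpha(u)=x$ and all segments $(u,q)$ with $\beta(u)=x$. These sets are disjoint and connected.

The vertices lying in none of these sets and in no inner segment have no neighbors in inner segments. As $F$ is connected, we can absorb them into the sets. Contract the sets and the inner segments, and let $S$ be the graph then induced on $Y\cup Z$. The result is $R_k(H,S,\alpha,\beta)$, and the template has rank $c$.
\end{proof}

\section{Necessity of the Families}
\label{necessity}

We now show that the list cannot be shortened. The proof moves a separation of order $c$ along $R_n(\tau)$ and follows its image in a parallel minor.

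\begin{proof}[Proof of Theorem~\ref{exact}]
The first statement follows from Proposition~\ref{sets}. The second follows from Lemma~\ref{saturate}, since interchanging the caps amounts to reversing the word. Parallel minors of complete graphs are complete, and those of $K'_{c,n}$ have no path on more than $2c+1$ vertices. So neither of these two families contains another in the list.

Let $\tau=(H,S,\alpha,\beta)$ be reduced of rank $c$. Suppose that a map $\varphi$ shows that $M\preceq_\|R_n(\tau)$, where $M$ is $K_k$, $K'_{c,k}$, or $R_k(\tau')$ for a reduced template $\tau'$ of rank $c$, and $k$ is large in terms of $c$. We must show that the last case holds and that $\tau'$ is equivalent to $\tau$. We mark the parts of $\tau'$ with primes.

In the last case, $\varphi(Y\cup Z)$ meets at most $c$ layers of $M$. Take a long run of consecutive layers that it avoids, and contract the parts of each strand before and after the run into the two ends of the strand. After reducing $k$, we may thus assume that
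\begin{equation}
\label{seam}
\varphi(Y\cup Z)\subseteq Y'\cup Z'.
\end{equation}

Put $m=n|T|$, and write $(y,i)=y$ for $y\in Y$. For $0\le i\le m$, let $C_i=\{(x,i):x\in T\cup Z\cup Y\}$. This set has at most $c$ vertices. It separates the set $A_i$ of remaining vertices at lower levels from the set $B_i$ of those at higher levels. Let $X_i=\varphi(C_i)$, and let $A'_i$ and $B'_i$ consist of the vertices of $M$ whose fibers lie in $A_i$ and $B_i$, respectively. These three sets partition $V(M)$, and no edge joins $A'_i$ to $B'_i$.

We have $A'_0=B'_m=\emptyset$. As $i$ increases, $A'_i$ grows and $B'_i$ shrinks, by at most one vertex at a time. Put $d=c^2+c+1$. Let $a$ be least with $|A'_a|=d$, and let $b$ be greatest with $|B'_b|=d$. Then $a\le b$, and all but $2d$ vertices of $M$ lie in $X_a\cup\dots\cup X_b$. For $a\le i\le b$, the set $X_i$ contains every vertex of $M$ that is adjacent to all others. If $M$ were $K_k$ or $K'_{c,k}$, this would force $|V(M)|\le2d+c$. Hence $M=R_k(\tau')$.

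\smallskip
{\it Step 1: Recovering $H$.}
By the choice of $d$, the set $A'_a$ meets a layer $L_g$ of $M$ that avoids $X_a$, and so contains it. Likewise $B'_b$ contains a layer $L_h$. Interchanging $\alpha'$ and $\beta'$ if necessary, assume $g<h$.

For $a\le i\le b$, the set $X_i$ must consist of one interior vertex of each of the $c$ standard paths from $L_g$ to $L_h$. In particular, $\varphi$ is injective on $C_i$. When $i$ increases by one, only one of the vertices $(x,i)$ changes. There is therefore a single bijection $\sigma:T\cup Z\cup Y\to T'\cup Z'\cup Y'$ such that
\[
\varphi(x,i)\text{ is an interior vertex of }\Pi_{\sigma(x)}\qquad(a\le i\le b).
\]

Choose three consecutive layers $L_{j-1},L_j,L_{j+1}$ avoiding $A'_a\cup X_a\cup X_b\cup B'_b$. The fibers of their vertices lie strictly between levels $a$ and $b$, so these vertices lie on standard paths. For $u\in V(H')$, the vertices $u_{j-1},u_j,u_{j+1}$ lie on one such path, say $\Pi_{\sigma(\rho(u))}$, and different $u$ give different paths. For $v\in T'$, the fiber of $v_j$ consists of vertices $(\rho(v),i)$ with $a<i<b$, and $\rho(v)\in T$. We claim that
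\[
N_H(\rho(v))=\rho(N_{H'}(v))\qquad(v\in T').
\]
If $uv\in E(H')$, then the edge $u_jv_j$ comes from an edge of $H\times[a,b]$. Its ends have first coordinates $\rho(u)$ and $\rho(v)$, which are therefore adjacent in $H$. Conversely, let $x\in N_H(\rho(v))$, and choose $i$ with $\varphi(\rho(v),i)=v_j$. Then $\varphi(x,i)$ is a neighbor of $v_j$ on a different standard path. It is one of $u_{j-1},u_j,u_{j+1}$ for some $u\in N_{H'}(v)$, so $x=\rho(u)$. This proves the claim.

It follows that $U=\rho(T')$ is connected and $2|U|+|N_H(U)|=2|T'|+|Z'|\ge c$. By (R1), $U=T$. Thus $\rho$ is an isomorphism from $H'$ to $H$ that maps $Z'$ onto $Z$, and $|Y|=|Y'|$. By the definition of $\rho$, we have $\sigma(\rho(z))=z$ for $z\in Z'$. By \eqref{seam}, $\sigma$ agrees with $\varphi$ on $Y\cup Z$ and maps $Y$ onto $Y'$. So $\sigma(T)=T'$, which gives $\sigma(\rho(v))=v$ for $v\in T'$. After renaming, $H'=H$, $Y'=Y$, and $\sigma$ is the identity. Now $\varphi$ fixes $Y\cup Z$ pointwise, so $S\subseteq S'$.

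\smallskip
{\it Step 2: Recovering the caps and $S$.}
Fix $i$ with $a\le i\le b$. The set $X_i$ consists of $Y\cup Z$ and one interior vertex of each path $v_g\dots v_h$. The vertices of $v_1\dots v_{k-1}$ before this one lie in $A'_i$, and those after it lie in $B'_i$. For $x\in Y\cup Z$, let $V_x$ consist of the vertices of $H\times[0,i]$ that $\varphi$ sends either to $x$ or to one of $v_1,\dots,v_{k-1}$ for a strand $v$ with $\alpha'(v)=x$.

Each fiber of $\varphi$ meets $C_i$ at most once, so its preimage in $H\times[0,i]$ is connected or empty. Each strand edge from $v_0$ up to the vertex $\varphi(v,i)$ has an end in $A'_i$, and so comes from an edge of $H\times[0,i]$. Hence every $V_x$ is connected. These sets agree with $\alpha$ at level $0$ and with $\alpha'$ at level $i$. By Lemma~\ref{meet}, $\alpha$ and $\alpha'$ are similar. The same argument in $H\times[i,m]$ shows that $\beta$ and $\beta'$ are similar.

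Finally, an edge $xy$ of $S'$ that is not in $S$ would come from an edge of $H\times[0,i]$ or $H\times[i,m]$. By Lemma~\ref{meet}, $x$ and $y$ would meet from $\alpha$ or from $\beta$, contrary to (R2). Thus $S'=S$.
\end{proof}

\section{Unavoidable Parallel Minors of $5$-Connected Graphs}
\label{five}

We first read off the list for internally $5$-connected graphs.

\begin{proof}[Proof of Theorem~\ref{i5}]
We list the reduced templates of rank five. Applied to two adjacent strands, (R1) rules out $|T|\ge3$.

Let $|T|=1$. If $Y=\emptyset$, there are four hubs, any two pebbles meet, and all caps are similar. This gives $K_4\vee P_k$. If $|Y|=1$, there are three hubs and no moves. The graph on the hubs is arbitrary, which gives the four families $J\vee C_k$.

Let $|T|=2$. By (R1), each strand is adjacent to at most one hub, so $(|Z|,|Y|)$ is $(1,2)$ or $(2,1)$. In the first case there are no moves, and the caps are bijections. If the hub is adjacent to both strands, we get $K_1\vee Z_k$ when $\alpha=\beta$, and $K_1\vee M_k$ otherwise. If it is adjacent to one, we get $HZ_k$ or $HZ'_k$ when $\alpha=\beta$, and $HM_k$ otherwise. For the two M\"obius families we use the words $(uv)^ku$, which does not affect containment. In the second case, $H$ is a path $zuvz'$. All caps are similar, and the pebbles $z$ and $z'$ never meet. This gives $PZ_k$ and $PZ'_k$.

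By Theorems~\ref{main} and~\ref{exact}, it remains to check connectivity. The first nine graphs are $5$-connected. In one of the others, delete a set $X$ of at most four vertices. Let $X'$ be the corresponding set of vertices $x_i$, where a contracted vertex counts as both $x_1$ and $x_2$. Deleting $X'$ disconnects the square of the cycle only if $X'$ contains two separate runs of at least two vertices, and then two arcs remain.

If two hubs remain, both have neighbors in the longer arc, and every $x_i$ is adjacent to one of them. So the graph is connected. Otherwise, two arcs can arise only when one hub remains and $|X|=|X'|=4$. An arc with no neighbor of that hub is then a single vertex, as required.
\end{proof}

We turn to Theorem~\ref{5c}. A {\it piece} is a graph with a left list and a right list, each consisting of distinct vertices. The two lists may overlap. The product $PQ$ identifies the right list of $P$ with the equally long left list of $Q$, and simplifies. A {\it periodic family} has $k$th member $QP^kQ'$, for $k>c$, where $P$ has a vertex outside its left list. Such a family has bounded tree-width, and its $k$th member has at least $k$ vertices.

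The next lemma is a replacement argument of a standard kind. It uses the theorem of Robertson and Seymour~\cite{rs} that graphs with a bounded number of labeled roots are well-quasi-ordered by minors in which each root lies in the branch set of the corresponding root.

\begin{lemma}
\label{periodic}
For positive integers $c$ and $d$, there is a finite set of periodic families of $c$-connected graphs with the following property. For all $w$ and all $k>c$, every sufficiently large $c$-connected graph $G$ with a tree-decomposition of adhesion at most $d$ and width at most $w$ has the $k$th member of one of them as a parallel minor.
\end{lemma}

\begin{proof}
Consider pieces whose lists have length at most $d$. Take a partition $(A,X,B)$ of the vertices of a piece with $|X|<c$ and no edge between $A$ and $B$. Its {\it record} states which part contains each listed vertex, the size of $X$, and which of $A$ and $B$ are empty. The {\it type} of a piece consists of its set of records, the lengths and coincidences of its lists, and whether it has a vertex outside its left list. There are finitely many types. Whether a product has a separating set of fewer than $c$ vertices depends only on the types of its factors, since partitions with equal records can be exchanged factor by factor.

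Each type has finitely many minor-minimal members. So every piece $P$ has a minor of the same type whose order is bounded in terms of $c$ and $d$. If each component of $P$ has a listed vertex, we can enlarge the branch sets to cover $P$. This gives a parallel minor $P^*$, drawn from a fixed finite set $\mathcal P$ of pieces, that has a spanning subgraph of the same type as $P$.

Take all the periodic families of $c$-connected graphs that can be built from $\mathcal P$. Choose $k_0$ so that each other periodic family built from $\mathcal P$ has a member of index at most $k_0$ that is not $c$-connected. Put $l=\max(k,k_0)$.

We may assume that no bag of the decomposition of $G$ is contained in a neighboring bag. Since $G$ is large, the tree has a long path or a node of large degree. In the second case, many branches at that node have the same adhesion set, and we can move them across a separation one at a time. In either case, we get a long sequence of separations $(A_i,B_i)$ of orders between $1$ and $d$, with $A_i\subsetneq A_{i+1}$ and $B_i\supseteq B_{i+1}$.

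Order each $A_i\cap B_i$, and for $i<j$ regard $G[B_i\cap A_j]$ as a piece $P(i,j)$. By Ramsey's theorem, we may pass to a subsequence, indexed $0,\dots,l$, on which all $P(i,j)^*$ are the same piece $P$. Put $Q=G[A_0]^*$ and $Q'=G[B_l]^*$. For $c<j\le l$, cutting $G$ at the separations $0,1,\dots,j-1,l$ shows that $QP^jQ'$ is a parallel minor of $G$ with a $c$-connected spanning subgraph. Since $l\ge k_0$, this family is one of those taken.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{5c}]
Take the families given by Lemma~\ref{periodic} for $d=25$. Let $n$ be large in terms of $k$, and let $G$ be a sufficiently large $c$-connected graph with no $K_k$ minor. If $G$ has no $24$-connected set of size $f_{\ref{main}}(24,n)$, then Theorem~\ref{gj} allows us to apply the lemma to $G$.

Otherwise $G$ has a parallel minor $F$ equal to $K'_{24,n}$ or to $R_n(\tau)$ with $\tau$ of rank $24$. Both have tree-width at most $24$; for $R_n(\tau)$, use the bags $C_{i-1}\cup C_i$ from Section~\ref{necessity}. It suffices to find a large $5$-connected minor of $F$. Such a minor is a spanning subgraph of a parallel minor of $F$, to which the lemma applies.

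The graph $K'_{24,n}$ is itself $5$-connected, so let $F=R_n(\tau)$. If $|Z|\ge5$, contracting the layers gives a $K_{5,n-1}$ minor. Otherwise $|T|\ge10$, so a spanning tree of $H[T]$ has five leaves or a path on six vertices. Given five leaves, we contract their strands and the rest of each layer to get $K_{5,n-1}$ again.

Given the path, $F$ contains a grid with six rows and $n-1$ columns. Join rows $2$ and $6$ into a cycle through the first and last columns. Join rows $3$ and $5$ into a cycle through the second and next-to-last columns. Contract row $1$ and the unused part of row $4$ to single vertices. Staggered contractions along the two cycles now give, as a minor, a long zigzag ladder with one hub joined to the odd $x_i$ and another joined to the even $x_i$. This graph is $5$-connected, by the argument with arcs used for Theorem~\ref{i5}.
\end{proof}

\section{$6$-Connected Graphs without Large Periodic Minors}
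\label{six}

Our examples are triangulations of the sphere with three small nonplanar parts. For $p\in\{2,4\}$ and large $n$, take the equiangular hexagon in the triangular lattice whose sides have lengths $p$ and $n$ alternately. Glue the two hexagons along their three long sides, to obtain a triangulated sphere with three holes. Each hole is bounded by a cycle $x_1\dots x_6$, where $x_1x_2x_3$ is a short side of the first hexagon. The vertices $x_1$ and $x_3$ have degree five, the other $x_i$ have degree four, and all vertices not on a hole have degree six.

For each hole, add two adjacent vertices $a$ and $b$. Join $a$ to every $x_i$ except $x_1$, and join $b$ to every $x_i$ except $x_3$. Call these eight vertices a {\it corner}. The resulting graph $G_n$ is $6$-regular.

For a set $U$ of vertices in a plane triangulation $Q$, let $\delta(U)$ be the number of edges leaving $U$, and let $\kappa(U)=\sum_{u\in U}(6-d_Q(u))$. Suppose that $Q[U]$ and $Q-U$ are nonempty and connected. Let $\lambda(U)$ be the length of the boundary walk of the face of $Q[U]$ that contains $Q-U$. All other faces of $Q[U]$ are triangles, so by Euler's formula $Q[U]$ has $3|U|-3-\lambda(U)$ edges. Summing degrees gives
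\begin{equation}
\label{euler}
\delta(U)=2\lambda(U)+6-\kappa(U).
\end{equation}

\begin{lemma}
\label{conn}
For large $n$, the graph $G_n$ is $6$-connected.
\end{lemma}

\begin{proof}
Deleting $ax_5$ and $ax_6$ from each corner leaves a plane triangulation $Q$. In $Q$, each $a$ has degree four, and each $x_5$ and $x_6$ has degree five. Call these vertices {\it low}. All others have degree six, and $a$ has no low neighbor in $Q$.

Let $C$ be an induced separating cycle of $Q$ with $|C|\le5$. Its two sides are the components of $Q-C$. We claim that one of them is a single low vertex. Consider the three connected subgraphs each formed by a long side and the corners at its ends. For large $n$, no vertex is within distance two of all three, so $C$ avoids one. Hence some side $U$ of $C$ meets at most one corner, and $\kappa(U)\le4$.

Counting the triangles between $U$ and $C$ gives $\delta(U)=\lambda(U)+|C|$. By \eqref{euler},
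\[
|C|=\lambda(U)+6-\kappa(U),
\]
so $\lambda(U)<\kappa(U)\le4$. If $\lambda(U)=0$, the claim holds. The graph $Q[U]$ cannot be an edge or a triangle, since then $\kappa(U)\le2$. The only other possibility is that $Q[U]$ is bounded by a separating triangle, enclosing a set $U'$. The displayed formula for this triangle gives $\lambda(U')=\kappa(U')-3\le1$. Then $U'$ is a single vertex of degree three, which is impossible. This proves the claim.

Suppose that a set $X$ with $|X|\le5$ separates $G_n$. Fix a vertex $v\notin X$ that is not low, and a component $K$ of $G_n-X$ avoiding $v$. In a plane triangulation, every minimal set separating two vertices induces a cycle. By the claim, each vertex of $K$ is therefore low and has all its neighbors in $Q$ in $X$. So $K$ lies in a triangle $ax_5x_6$ of $G_n$, and $|K|\ge2$ because $G_n$ is $6$-regular. But any two of $a,x_5,x_6$ together have at least six neighbors in $Q$ outside this triangle, a contradiction.
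\end{proof}

We also need an isoperimetric inequality.

\begin{lemma}
\label{iso}
Let $U$ be a set of vertices in a plane triangulation $Q$, with $Q-U$ nonempty and connected. Let $K\subseteq U$ be either empty or a connected set with $|K|\le3$ and $\kappa(K)=4$. If every vertex of $U-K$ has degree six, then $|U|\le(\delta(U)+15)^2$.
\end{lemma}

\begin{proof}
Put $\mu=\delta(U)$ if $K$ is empty, and $\mu=\delta(U)+15$ otherwise. We prove that $|U|\le\mu^2$ by induction on $|U|$. The components of $Q[U]$ can be treated separately, so assume that $Q[U]$ is connected and $|U|\ge2$.

The degrees in $K$ sum to at most $14$. If $K$ has a neighbor outside $U$, then induction applied to $U-K$ gives $|U|\le(\mu-1)^2+3\le\mu^2$.

Otherwise, let $L$ be the set of vertices of $U$ with a neighbor outside $U$. It is the vertex set of the boundary walk, so it is connected and $|L|\le\lambda(U)$. Its vertices have degree six, and $2\lambda(U)\le\delta(U)-2$ by \eqref{euler}. Hence
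\[
\delta(U-L)\le6|L|-2(|L|-1)-\delta(U)\le4\lambda(U)+2-\delta(U)\le\delta(U)-2.
\]
Since $|L|\le\delta(U)$, induction gives $|U|\le(\mu-2)^2+\mu\le\mu^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{6c}]
First let $c=6$. In each corner, split $a$ into a vertex $a'$ adjacent to $b,x_2,x_3,x_4$ and a vertex $a''$ adjacent to $b,x_5,x_6$. This gives a plane triangulation $P$.

Let $M$ be a $6$-connected parallel minor of $G_n$, of order $N$ and tree-width $w$. Take the preimages in $P$ of its fibers, and contract each of their components, to obtain a planar graph $Q$. Call the images in $Q$ of the three paths $a'ba''$ the {\it clusters}. Then $M$ arises from $Q$ by identifying, in turn, the images of $a'$ and $a''$ in each cluster.

Suppose that $j\le3$ of these identifications involve distinct vertices. Each of those creates a loop or a pair of parallel edges within its cluster, and so loses an edge. Therefore
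\[
3N\le|E(M)|\le|E(Q)|-j\le3(N+j)-6-j\le3N.
\]
Equality holds throughout. Thus $M$ is $6$-regular, $Q$ is a triangulation, $j=3$, and each identification loses exactly one edge. Since a $6$-regular graph has no proper $6$-connected spanning subgraph, every $6$-connected minor of $G_n$ is a parallel minor. In particular, $G_n$ has no $K_8$ minor.

In $Q$, every degree is at most nine, and vertices outside the clusters have degree six. If a cluster $K$ is disjoint from the other two, its degrees sum to $6(|K|-1)+2$, so $\kappa(K)=4$. Deleting at most six vertices from $Q$ leaves a subgraph of $M$, so $Q$ has tree-width at most $w+6$.

Contract the clusters, keeping parallel edges for the moment. The resulting graph $Q^*$ has order $N^*\ge N-3$ and maximum degree at most $81$. Put $p=w+7$; we may assume that $N^*>p$. By the bound on tree-width, there is a set $X$ of at most $p$ vertices such that every component of $Q^*-X$ has at most $N^*/2$ vertices. There are at most $81p$ components, so the largest, $A$, has at least $(N^*-p)/(81p)$ vertices. Every component of $Q^*-A$ meets $X$, so the largest, $B$, has at least $N^*/(2p)$ vertices. Both $B$ and its complement are connected, and at most $81p$ edges join them.

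Thus $V(Q)$ splits into two connected sets, each of size at least $(N^*-p)/(81p)$, joined by at most $81p$ edges, and no cluster is split. One of the two sets contains at most one cluster. Lemma~\ref{iso} gives
\[
\frac{N^*-p}{81p}\le(81p+15)^2,
\]
so $N=O(w^3)$.

For $c>6$, take the $c$-connected graphs $G_n\vee K_{c-6}$. Given a $c$-connected minor, delete the at most $c-6$ vertices whose branch sets meet $K_{c-6}$. What remains is a $6$-connected minor of $G_n$. Since a $c$-connected graph has tree-width at least $c$, both assertions follow. Finally, finitely many periodic families have a common bound on their tree-width. So for large $k$, neither their $k$th members nor $K_k$ can be $c$-connected minors of these graphs.
\end{proof}

\section{Related Conclusions and Open Problems}
\label{conclusion}

The list in Theorem~\ref{main} is necessarily long. By Theorem~\ref{exact}, it has a separate family $J\vee C_k$ for every graph $J$ of order $c-2$, and hence $2^{\Omega(c^2)}$ families in all.

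Two questions are left open. First, the proof of Theorem~\ref{5c} uses well-quasi-ordering and does not name the $5$-connected families. Shantanam's minors~\cite{sh} would be the natural starting point for listing them. Second, Theorem~\ref{6c} shows that, for $c\ge6$, a finite unavoidable list of $c$-connected families would need families of unbounded tree-width besides the complete graphs. We do not know whether such a finite list exists.

\end{document}
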